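\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{GH}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=2pt}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}
\newcommand{\Qbar}{\overline{\mathbf Q}}\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}\newcommand{\MM}{\mathscr M}
\newcommand{\ol}[1]{\overline{#1}}\newcommand{\ddc}{dd^c}
\newcommand{\eps}{\varepsilon}\newcommand{\FS}{\omega_{\mathrm{FS}}}
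\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Imag}{Im}

\title[Torsion and Galois conjugates in semiabelian schemes]
{Torsion, Galois conjugates, and monodromy in semiabelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Nguyen-Dang's relative Manin--Mumford theorem for
semiabelian schemes over $\C$: an irreducible subvariety that dominates the
base, has Zariski-dense fibrewise torsion, and lies in no proper special
subvariety has dimension at least that of the fibres.  The criterion in terms
of the mixed Betti rank is obtained at the same time.  Like the original proof,
ours starts from the abelian theorem of Gao and Habegger.  The step to toric
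extensions then rests on the normality and fixed-part theorems of mixed Hodge
theory and on the inequalities of Siu and Zhang for projective varieties.
Degenerate families and transcendental coefficients are handled together, by
adding a torus factor to the group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Raynaud's solution of the Manin--Mumford conjecture identifies the irreducible
subvarieties of a complex abelian variety in which torsion is Zariski dense:
they are the torsion cosets \cite{Raynaud}.  The same answer holds in tori and
in semiabelian varieties, by work of Laurent and Hindry \cite{Laurent,Hindry}.

Masser and Zannier obtained the first results for groups that move with
parameters \cite{MZ}.  Their main analytic tool, now called the Betti map,
records the coordinates of a logarithm in a basis of periods; see \cite{ACZ}.
For abelian schemes the problem was settled by Gao and Habegger.  We shall use
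their theorem in the following form.

\begin{GH}[{Gao--Habegger \cite[Theorem~1.3]{GH}}]
Let $\cA$ be an abelian scheme of relative dimension $g$ over a smooth
irreducible complex quasi-projective variety.  Let $Y\subseteq\cA$ be an
irreducible closed subvariety such that $\bigcup_{n\in\Z}[n]Y$ is Zariski dense
in $\cA$.  If fibrewise torsion is Zariski dense in $Y$, then the Betti map has
generic real rank $2g$ on $Y$.
\end{GH}

\subsection{The theorem for semiabelian schemes}
Let $S$ be a smooth irreducible complex quasi-projective variety.  Let
$\cG\to S$ be an extension of an abelian scheme of relative dimension $g$ by a
torus of rank $r$, and put $d=g+r$.  When $r>0$, subgroup schemes no longer
account for all exceptions to the expected dimension bound, because Ribet
sections can also carry dense torsion \cite{BMPZ,BE}.  Gu and Huang
\cite{GuHuang} conjectured that the correct exceptions are the special
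subvarieties pulled back from the universal semiabelian scheme
(Definition~\ref{def:special}).  Nguyen-Dang proved this in
\cite[Theorem~1.1]{ND}.  The purpose of this paper is to give a simpler proof.

\begin{theorem}[Relative Manin--Mumford]\label{thm:main}
Let $X\subseteq\cG$ be an irreducible closed subvariety that dominates $S$ and
in which the fibrewise torsion points are Zariski dense.  If $X$ lies in no
proper special subvariety of $\cG$, then $\dim X\ge d$.
\end{theorem}

The Betti map of $\cG$ takes values in $\R^{2g}\times\C^r$, and its real rank
on $X$ is at most $2\dim X$.  Our argument computes this rank directly.  It
therefore proves the following sharper statement, which is
\cite[Corollary~1.2]{ND}.

\begin{theorem}[Rank criterion]\label{thm:rank}
Let $X\subseteq\cG$ be an irreducible closed subvariety that dominates $S$ and
lies in no proper special subvariety.  Fibrewise torsion is Zariski dense in
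$X$ if and only if the Betti map has generic real rank $2d$ on $X$.  In that
case, for each prime $q$, the torsion points of $q$-power order at which the
rank is $2d$ are already Zariski dense.
\end{theorem}

The proof in \cite{ND} also starts from the theorem of Gao and Habegger.  It
then makes three long constructions.  Degenerate families are treated by
algebraizing quotients of $1$-motives and applying mixed Ax--Schanuel
\cite[\S3]{ND}.  The arithmetic step takes maxima of adelic line bundles on
quasi-projective varieties and studies their Chern measures \cite[\S4]{ND}.  The
passage from $\Qbar$ to $\C$ proves that the Betti strata are algebraic and
proceeds by induction on the transcendence degree \cite[\S6]{ND}.  None of the
three is needed below.  Ax--Schanuel and point counting enter only through the
quoted abelian theorem.  We do not treat the results of \cite{ND} on points of
small positive height.

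Theorem~\ref{thm:main} is also a consequence of the Zilber--Pink conjecture for
mixed Shimura varieties \cite[Proposition~7.20]{GuHuang}.  Recent announcements
of proofs of that conjecture are reported in \cite{DO}, and a forthcoming paper
of Han on the semiabelian problem is mentioned in \cite{HLY}.  We have not seen
these works and make no use of them.

\subsection{Ingredients of the proof}
After a base change, $X$ becomes a section $h$ over a smooth base $B$, and the
torus is split.  Each fibre carries a continuous homomorphism $u$ to $\R^r$ that
extends $-\frac1{2\pi}\log|\cdot|$ on the torus.  It vanishes on torsion.
Suppose that torsion is dense and that the Betti rank is $2\ell<2d$.  We reach a
contradiction by finding a limit of torsion points at which $u\ne0$.

The first step is geometric.  One torsion value of $h$ forces the algebraic
monodromy group to contain all toric translations
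(Proposition~\ref{prop:monodromy}).  This is the conclusion of
\cite[Proposition~3.12]{ND}, obtained here from the orbit of a single Hodge
class.  It yields a quotient $\cG'$ of $\cG$ of relative dimension $\ell$ and a
point $x_0$ where $u\ne0$, while the corresponding function $u'$ of $\cG'$
vanishes and the Betti map of $\cG'$ is a submersion
(Proposition~\ref{prop:test}).  This last deduction is Nguyen-Dang's
\cite[Lemma~5.1 and Proposition~5.3]{ND}, building on \cite{ACZ,KuehneRBC}.  We
include its proof.

The second step is arithmetic.  Assume that the data are defined over a number
field and that $\dim B=\ell$.  Then the Galois conjugates of any Zariski-dense
set of torsion parameters for $\cG'$ come arbitrarily close to $x_0$
(Theorem~\ref{thm:conjugates}).  This is a weak form of equidistribution, and we
claim no novelty for the statement.  Equidistribution is due to K\"uhne for a
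fixed semiabelian variety and for abelian schemes
\cite{KuehneSmall,KuehneFam}.  For semiabelian schemes it is due to Han, Luo and
Yu \cite{HLY}, who use \cite{YZ,BS}.  The weak form has a direct proof in
projective space.  We bound the degrees of the multiples $[n]h(B)$ by a
triangular recursion, in the spirit of the product formula for dynamical degrees
\cite{DN}.  Siu's inequality then bounds the height of torsion parameters, as in
\cite{Habegger,DGH} and \cite[Lemma~4.7]{ND}.  Finally we change the
Fubini--Study metric near $x_0$ and apply Zhang's inequality, following the idea
of Szpiro, Ullmo and Zhang \cite{SZU}.

The third step removes both assumptions of the second, and is the main
simplification.  Spread the family out over a variety $\cB$ defined over
$\Qbar$, and put $e=\dim\cB-\ell$.  The torsion loci of dimension at least $e$
are dense in $\cB$.  We choose $e$ coordinate functions $y_1,\dots,y_e$ and
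regard them as a section of $\Gm^e$.  Asking them to be roots of unity still
leaves a dense set of points on those loci.  The second step now applies to
$\cG'\times\Gm^e$, whose relative dimension is $\dim\cB$.  The extra torus
serves a purpose similar to that of Moriwaki's heights over finitely generated
fields \cite{Moriwaki}.

\subsection{Organization}
Section~\ref{sec:betti} introduces the Betti map and relates it to the torsion
loci.  Sections~\ref{sec:monodromy}, \ref{sec:arithmetic}
and~\ref{sec:complex} carry out the three steps, and the two theorems are proved
at the end of Section~\ref{sec:complex}.  We regard $\Qbar$ as a subfield
of~$\C$.

\section{Betti maps and torsion loci}\label{sec:betti}

A \emph{marked family} $(B,\cG,h)$ over a subfield of $\C$ consists of a smooth
geometrically irreducible quasi-projective variety $B$, an extension
\[
 0\longrightarrow\Gm^r\longrightarrow\cG\longrightarrow\cA\longrightarrow0
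\]
of an abelian scheme $\cA\to B$ of relative dimension $g$, and a section $h$ of
$\cG$.  We write $d=g+r$ and denote by $p$ the projection of $h$ to $\cA$.  Put
$B_N=\{[N]h=0\}$ and $B_\tors=\bigcup_{N\ge1}B_N(\C)$.  The ground field is $\C$
unless we say otherwise.

\subsection{Period coordinates}
Work on the universal cover $\widetilde B$ of $B(\C)$.  Choose a flat basis of
$H_1(\cG_x,\Z)$ whose last $r$ vectors are the standard loops of the torus, and
whose first $g$ vectors project to an isotropic subspace for a polarization of
$\cA$.  These $g+r$ vectors form a holomorphic frame of $\Lie\cG$.  In this
frame the period lattice is spanned by the columns of
\[
 \begin{pmatrix}I_g&\tau&0\\0&w&I_r\end{pmatrix},
\]
where $\tau,w$ are holomorphic and $\Imag\tau$ is invertible.  A vector
$(z,t)\in\C^g\times\C^r$ has unique \emph{Betti coordinates} $a,b\in\R^g$ and
$c\in\C^r$ with
\begin{equation}\label{eq:betti}
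 z=a+\tau b,\qquad t=c+wb.
\end{equation}
They identify each group $\cG_x(\C)$ with $(\R/\Z)^{2g}\times(\C/\Z)^r$,
real-analytically in $x$.  Put $u=\Imag c$.  On a fibre this is the unique
continuous homomorphism to $\R^r$ extending $-\frac1{2\pi}\log|\cdot|$ on the
torus.  Hence $u$ is a well-defined function on $\cG(\C)$, and it vanishes at
torsion points.

Now take for $(z,t)$ a holomorphic logarithm of $h$.  The \emph{Betti map} of
the marked family is $\beta=(a,b,c)$, and we abbreviate $u(h(x))$ to $u(x)$.
Differentiating \eqref{eq:betti} gives
\[
 A:=dz-d\tau\,b=da+\tau\,db,\qquad D:=dt-dw\,b=dc+w\,db.
\]
The first expressions show that $J=\binom AD$ is complex-linear on each tangent
space.  The second ones show that $J$ is $d\beta$ followed by a real-linear
isomorphism.  So $\ker d\beta=\ker J$ is a complex subspace, and
$\rank_\R d\beta=2\rank_\C J$.  In the same way $\ker A=\ker(da,db)$.  We put
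\[
 \ell=\max_x\rank_\C J_x\le\min\{\dim B,d\}.
\]
By real analyticity, $A$ and $J$ have their maximal ranks on a set that is open
and dense for the Euclidean topology.

A $k\times r$ integer matrix $\chi$ defines a homomorphism $\Gm^r\to\Gm^k$.
Pushing out along it gives a marked family $(B,\chi_*\cG,\chi h)$ with Betti map
$(a,b,\chi c)$.

\subsection{Torsion loci}
The generic rank controls every torsion locus, including those along which the
rank drops.

\begin{lemma}\label{lem:codim}
Every irreducible component of $B_N$ has codimension at most $\ell$ in $B$.
\end{lemma}
\begin{proof}
Let $x$ be a general point of a component of codimension $k>0$.  Take a small
closed $k$-dimensional complex ball $\Delta\subset B(\C)$, centred at $x$, that
meets $B_N$ only at $x$.  The fibre of $\beta$ through $x$ lies in $B_N$, so
$\beta(x)\notin\beta(\partial\Delta)$.  The fibres of $\beta|_\Delta$ through
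points near $x$ therefore avoid $\partial\Delta$.  By \eqref{eq:betti} they are
compact complex-analytic subsets of an open ball, so they are finite.  By the
constant rank theorem, $\beta|_\Delta$ has real rank $2k$ at some point.
\end{proof}

The next lemma is the easy direction of Theorem~\ref{thm:rank}, and is not used
for Theorem~\ref{thm:main}.  The argument is that of
\cite[Proposition~2.10]{ND}.

\begin{lemma}\label{lem:converse}
Suppose that $\ell=d$, and let $q$ be a prime.  The points $x$ at which $J$ has
rank $d$ and $h(x)$ has $q$-power order are Zariski dense in $B$.
\end{lemma}
\begin{proof}
Since $B$ may be replaced by any dense Zariski open subset, it is enough to find
one such point.  Where $J$ has rank $d$, the map $(a,b)$ is a submersion.  So
$[n]p$ vanishes at some point $x$ of rank $d$, for some power $n$ of $q$.
Locally the zero scheme of $[n]p$ is given by $z=a+\tau b$ with $a,b$ constant,
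and these equations have differential $A$.  Let $Y$ be the open part of that
scheme where it is smooth of codimension $g$, that is, where $A$ has rank $g$.
Its tangent bundle is $\ker A$.  The morphism $[n]h:Y\to\Gm^r$ equals
$\exp(2\pi inc)$ and has logarithmic differential $2\pi inD$.  It is thus smooth
exactly where $J$ has rank $d$, for instance at $x$.  The image of its smooth
locus is a nonempty Zariski open subset of $\Gm^r$, and so contains a point of
$q$-power order.
\end{proof}

\section{Special subvarieties and monodromy}\label{sec:monodromy}

\subsection{The variation of a marked family}
Let $E$ be the rational Hodge realization of the $1$-motive $[\Z\to\cG]$,
$1\mapsto h$ \cite[\S10.1]{Deligne}.  Its fibre is
\[
 E_x=\{(\nu,v)\in\Z\times\Lie\cG_x:\exp v=[\nu]h(x)\}\otimes\Q,
\]
and $F^0E_x$ is the kernel of $E_x\otimes\C\to\Lie\cG_x$.  The weights are
$0,-1,-2$, with
\[
 W_{-1}E_x=\{\nu=0\}=H_1(\cG_x,\Q),\qquad W_{-2}E_x=H_1(\Gm^r,\Q).
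\]
Let $E^1$ be the affine hyperplane $\nu=1$.  Each $v\in W_{-1}E$ defines the
automorphism $e\mapsto e+\nu(e)v$ of $E$, which translates $E^1$ by $v$.  These
automorphisms form a vector group $K$.  Those with $v\in W_{-2}E$ form the
subgroup $U\simeq\mathbf G_a^r$ of \emph{toric translations}.

The variation $E$ is graded-polarizable and admissible.  Admissibility is tested
on curves, where it is \cite[Lemma~5]{Andre}, and it passes to subquotients of
tensor constructions.  Identify the fibres of $E$ over $\widetilde B$ by
parallel transport.  Write $P_x$ for the Mumford--Tate group at $x$, and $M$ for
the identity component of the Zariski closure of the monodromy group.  We use
three standard facts \cite[Lemma~4 and Theorem~1]{Andre}, \cite[(4.19)]{SZ}.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item The groups $P_x$ are connected.  They lie in one group $P$, the generic
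Mumford--Tate group, and $P_x=P$ for very general $x$.
\item The group $M$ is a normal subgroup of $P$.
\item An admissible graded-polarizable variation with trivial monodromy is
constant.
\end{enumerate}

\subsection{Special subvarieties}
Let $\cG\to S$ be as in the introduction.  Choose a connected finite \'etale
cover $S'\to S$ over which the torus is split and the abelian quotient has a
polarization and a neat level structure.  There is then a classifying morphism
$\phi:\cG_{S'}\to\MM$ to the total space of the universal semiabelian scheme,
which is a connected mixed Shimura variety \cite{Pink,BE,GuHuang}.

\begin{definition}[{\cite{GuHuang}, \cite[Definition~2.1]{ND}}]
\label{def:special}
A subvariety of $\cG$ dominating $S$ is \emph{special} if, for some such choice,
it is the image of an irreducible component of $\phi^{-1}(Z)$ for a special
subvariety $Z\subseteq\MM$.
\end{definition}

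We need only the following basic properties of $\MM$.  It has countably many
special subvarieties.  A point $y\in\MM(\C)$ determines a $1$-motive, whose
Mumford--Tate group defines a special subvariety $Z_y$ through $y$.  At every
point of $Z_y$ the Mumford--Tate group has dimension at most that at $y$.
Changing the polarization type by an isogeny does not change these groups, so it
has no effect on what follows.

The next lemma is our only use of the definition; compare
\cite[Lemma~2.4]{ND}.

\begin{lemma}\label{lem:nonspecial}
Let $X\subseteq\cG$ be an irreducible closed subvariety that dominates $S$ and
lies in no proper special subvariety.  Let $B\subseteq\cG_{S'}$ be a connected
component of $X^{\mathrm{sm}}\times_SS'$, and mark $\cG\times_SB$ by its
tautological section.  Then $K\subseteq P$.
\end{lemma}
\begin{proof}
This marked family is the restriction of the tautological one over the base
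$\cG_{S'}$.  Let $P'$ be the generic Mumford--Tate group over $\cG_{S'}$.  The
countably many closed sets $\phi^{-1}(Z_{\phi(x)})$, for $x\in B(\C)$, cover
$B(\C)$.  One of them therefore contains $B$, and by hypothesis it is all of
$\cG_{S'}$.  For that $x$ we get $\dim P'\le\dim P_x$.  Since
$P_x\subseteq P\subseteq P'$ are connected, they are equal.

Continuation along a loop in a fibre $\cG_s$ fixes the periods and adds the
class of the loop to the logarithm of the tautological section.  The monodromy
over $\cG_{S'}$ thus contains the translations by $H_1(\cG_s,\Z)$, which are
Zariski dense in $K$.  By (H2), $K\subseteq P'=P$.
\end{proof}

\subsection{Toric translations and a test point}
A torsion value gives a Hodge class whose orbits under $M$ and $P$ coincide.
This transfers information from $P$ to $M$.

\begin{proposition}\label{prop:monodromy}
Suppose that $K\subseteq P$ and that $B_\tors$ is nonempty.  Then
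$U\subseteq M$, and $\bigcup_{n\in\Z}[n]p(B)$ is Zariski dense in $\cA$.
\end{proposition}
\begin{proof}
Let $x\in B_\tors$.  On a finite \'etale cover of $B$ the monodromy lies in $M$.
There, a faithful representation of $P/M$ defines an admissible variation with
trivial monodromy.  By (H3) its Mumford--Tate group at $x$ is the generic one,
so $P_x$ maps onto $P/M$.  Thus $P=MP_x$.

If $[N]h(x)=0$, then $e_0=\frac1N(N,0)\in E^1$ is a Hodge class at $x$, and so
is fixed by $P_x$.  The group $P$ preserves $E^1$ and contains $K$.  Hence, as
algebraic varieties,
\begin{equation}\label{eq:transitive}
 Me_0=Pe_0=E^1.
\end{equation}
It follows that the map $\Lie M\to W_{-1}E$, $\xi\mapsto\xi e_0$, is surjective.
By (H2), $\Lie M$ is a mixed Hodge substructure of $\End E_x$, and this map is a
morphism of mixed Hodge structures.  By strictness, $W_{-2}\Lie M$ maps onto
$W_{-2}E$.  But $W_{-2}\Lie M$ is contained in $W_{-2}\End E=\Lie U$, which maps
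isomorphically to $W_{-2}E$.  Therefore $U\subseteq M$.

Suppose that the multiples of $p(B)$ are not dense.  After shrinking $B$, which
does not change $M$, a nonzero multiple of $p$ lies in an abelian subscheme
$\cA'\ne\cA$.  Projecting $v$ to $\Lie(\cA/\cA')$ then defines a morphism of
local systems $E\to H_1(\cA/\cA',\Q)$ that is surjective on $W_{-1}E$.  Its
kernel meets $E^1$ in a nonempty proper $M$-stable subset.  This contradicts
\eqref{eq:transitive}.
\end{proof}

When the rank is deficient, the toric translations produce the point $x_0$
described in the introduction.

\begin{proposition}\label{prop:test}
Suppose that $U\subseteq M$, that $A$ has generic rank $g$, and that
$\ell=g+k$ with $k<r$.  Then there are a $k\times r$ integer matrix $\chi$ and a
point $x_0\in B(\C)$ such that $(a,b,\chi c)$ is a submersion at $x_0$ and
\[
 \chi u(x_0)=0,\qquad u(x_0)\ne0.
\]
\end{proposition}
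\begin{proof}
Shrink $B$ so that $\Lie\cG$ and the tangent bundle have algebraic frames.  Let
$\Omega\subseteq\widetilde B$ be the open set where $\rank A=g$ and
$\rank J=\ell$.  There the subspace $D(\ker A)\subset\C^r$ has dimension $k$.
We claim that
\begin{equation}\label{eq:notradial}
 u\notin D(\ker A)\quad\text{at some point of }\Omega.
\end{equation}

If not, the $(\ell+1)$-minors of
$\left(\begin{smallmatrix}A&0\\D&u\end{smallmatrix}\right)$ vanish on $\Omega$.
Let $\Pi$ be the matrix formed by the periods and the logarithm of $h$ in the
algebraic frame of $\Lie\cG$.  Let $j\Pi$ consist of $\Pi$ and its first
derivatives along the algebraic tangent frame.  The entries of $\tau,z,w,t$ are
rational functions of $\Pi$, and
\[
 b=(\tau-\bar\tau)^{-1}(z-\bar z),\qquad 2iu=t-\bar t-(w-\bar w)b.
\]
So each minor has the form $\Phi(j\Pi(x),\ol{\Pi(x)})$ for a rational function
$\Phi$.  Its only denominators are the determinant of the change of frame and
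$\det(\tau-\bar\tau)$.

Fix $x'\in\Omega$.  A function that is holomorphic in one variable,
antiholomorphic in another, and zero on the diagonal vanishes identically.
Hence $\Phi(j\Pi(x),\ol{\Pi(x')})=0$ for $x$ near $x'$.  By analytic
continuation, the numerator of $\Phi(\,\cdot\,,\ol{\Pi(x')})$ vanishes on the
Zariski closure of $j\Pi(\widetilde B)$.  Monodromy acts linearly on $j\Pi$ and
preserves this closure, so $U(\C)$ preserves it too.  The element of $U(\C)$
given by $v\in\C^r$ replaces $t$ by $t+v$.  It fixes $\tau,z,w$, the derivatives
of $\tau,z,w,t$, and both denominators.  Applying it to $j\Pi(x')$, with the
conjugate variables held fixed, we find that the $(\ell+1)$-minors of
\[
 \begin{pmatrix}A&0\\D&u+v/2i\end{pmatrix}
\]
vanish at $x'$ for every $v$.  Then $D(\ker A)=\C^r$ at $x'$, contrary to $k<r$.
This proves \eqref{eq:notradial}.

Let $x_1$ be a point as in \eqref{eq:notradial}.  Then $u(x_1)\ne0$, and
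$D(\ker A)$ injects into $\C^r/\C u(x_1)$.  The dual of this quotient is spanned
by real linear forms.  Choose $k$ of them that are independent on $D(\ker A)$,
and make them the rows of a real matrix $\chi_1$.  Then $\chi_1u(x_1)=0$, and
$\binom A{\chi_1D}$ is surjective at $x_1$.  So $(a,b,\chi_1c)$ is a submersion
at $x_1$, and in particular so is $\chi_1u$.  By the implicit function theorem,
for every $\chi$ close to $\chi_1$ the equation $\chi u=0$ has a solution $x_0$
close to $x_1$.  The other two requirements are open conditions.  Take $\chi$
rational and clear its denominators.
\end{proof}

\section{Degrees, heights, and Galois conjugates}\label{sec:arithmetic}

This section proves the following statement, which needs no hypothesis on
special subvarieties.

\begin{theorem}\label{thm:conjugates}
Let $(B,\cG,h)$ be a marked family over a number field $F\subset\C$, with
$\dim B=d$.  Let $\Sigma\subseteq B(\Qbar)\cap B_\tors$ be Zariski dense and
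stable under $\Gal(\Qbar/F)$.  Let $x_0\in B(\C)$ be a point where $u=0$ and
$d\beta$ is invertible.  Then $x_0$ lies in the Euclidean closure of $\Sigma$.
\end{theorem}

We may assume that $d\ge1$ and, after enlarging $F$, that $F\not\subset\R$.  We
may also replace $B$ by any Zariski neighbourhood of $x_0$ defined over $F$.
Throughout the section, $n$ runs over the powers of $2$, and implied constants
are independent of $n$.  We write $\ddc=\frac i\pi\partial\bar\partial$.  The
Fubini--Study metric on $\mathcal O(1)$ has curvature $\FS$ and defines the
absolute logarithmic height $\hgt\ge0$ on a projective space.

\subsection{Degrees of the multiples of a section}
Let $\ol\cG\to\cA$ be the $(\mathbf P^1)^r$-bundle associated with the
$\Gm^r$-torsor $\cG\to\cA$, and let $T=\ol\cG\setminus\cG$ be its boundary
divisor.  In local fibre coordinates $\zeta_1,\dots,\zeta_r$, doubling sends
$\zeta_i$ to a unit times $\zeta_i^2$.  So $[2]$ extends to $\ol\cG$, and
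$[2]^*T=2T$.  Let $\Theta$ be a symmetric relatively ample line bundle on $\cA$
that is trivial along the zero section.  Then $[2]^*\Theta\sim4\Theta$.  We use
the same letter for its pullback to $\ol\cG$.

Take $B$ affine, closed in $\mathbf A^m\subset\mathbf P^m$.  Replace $\Theta$ by
a multiple so that it is very ample on $\cA$ and $L=T+\Theta$ is very ample on
$\ol\cG$.  Choose $g+1$ sections of $\Theta$ over $F$ with no common zero on
$\cA_{x_0}$.  After shrinking $B$ they have no common zero on $\cA$.  We now
have three morphisms from $\ol\cG$ to projective spaces: an immersion $\lambda$
given by $L$, a map $\theta$ to $\mathbf P^g$ given by $\Theta$, and the
projection $\eta$ to $B\subset\mathbf P^m$.

Let $Y$ be a normal projective compactification of $\ol\cG$ to which
$\lambda$, $\theta$, $\eta$, $\lambda\circ[2]$ and $\theta\circ[2]$ extend.
Denote the five pullbacks of $\mathcal O(1)$ to $Y$ by
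$L,\Theta,H,L',\Theta'$.  We represent $H$ by the pullback of the hyperplane at
infinity.  Its support is $Y\setminus\ol\cG$, because $\ol\cG\to\mathbf A^m$ is
proper.  On $\ol\cG$ we have $L'\sim2L+2\Theta$ and $\Theta'\sim4\Theta$.  Hence
there are Cartier divisors $Q_1,Q_2$ on $Y$ and an integer $C>0$ with
\begin{equation}\label{eq:doubling}
 L'\sim2L+2\Theta+Q_1,\qquad \Theta'\sim4\Theta+Q_2,\qquad -CH\le Q_i\le CH.
\end{equation}

The section $[n]h$ extends to a morphism from a smooth projective
compactification of $B$ to $Y$.  Let $L_n,\Theta_n,H$ be the pullbacks of
$L,\Theta,H$.  They are nef, and their intersection numbers do not depend on the
compactification.  The map $\lambda_n=\lambda\circ[n]h$ is an immersion of $B$
in a projective space.  Thus $\omega_n=\lambda_n^*\FS$ is a K\"ahler form on
$B(\C)$, and $\int\omega_n^d=L_n^d$.

Choose holomorphic coordinates $s$ centred at $x_0$.  After rescaling them, the
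closed ball $\Delta=\{|s|\le3\}$ is as small as we wish.  We always take it so
small that $d\beta$ is invertible and $|u|\le1$ on $\Delta$.  Put
\[
 \Omega_n=\{|s|\le1,\ |u|\le1/n\}\subset\Delta.
\]
The next lemma shows that this set carries a fixed proportion of the degree.

\begin{lemma}\label{lem:degrees}
For $0\le j\le d$ we have $L_n^jH^{d-j}\ll n^{g+j}$.  Moreover
\[
 L_n^d\ge\int_{\Omega_n}\omega_n^d\gg n^{g+d}.
\]
\end{lemma}
\begin{proof}
Put $I_n(i,l)=\Theta_n^iL_n^lH^{d-i-l}$.  This is zero for $i>g$, since $\theta$
maps to $\mathbf P^g$.  An intersection of nef divisors does not decrease when a
factor is replaced by a larger nef divisor.  Pulling back \eqref{eq:doubling} by
$[n]h$ therefore gives
\[
 I_{2n}(i,l)\le(4\Theta_n+CH)^i\,(2L_n+2\Theta_n+CH)^l\,H^{d-i-l}.
\]
The right side is $4^i2^lI_n(i,l)$ plus a nonnegative combination, with
coefficients independent of $n$, of the other terms $I_n(i',l')$ with
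$i'+l'\le i+l$ and $l'\le l$.

Fix $j$, and let $\mathbf I_n$ be the vector of the $I_n(i,l)$ with $i\le g$ and
$i+l\le j$.  Order its entries lexicographically by $(i+l,l)$.  We have shown
that $\mathbf I_{2n}\le\mathbf T\,\mathbf I_n$ entrywise, for a fixed
nonnegative triangular matrix $\mathbf T$.  Its diagonal entries satisfy
$4^i2^l\le2^{g+j}$, with equality only for $(i,l)=(g,j-g)$.  So the eigenvalue
$2^{g+j}$ occurs at most once and all others are smaller.  Hence
$\mathbf T^k=O(2^{(g+j)k})$, which gives the upper bound.

For the lower bound, note that $[n]h$ maps $\Omega_n$ into the set of points of
$\cG(\C)$ above $\Delta$ with $|u|\le1$.  This set is compact.  On it the
K\"ahler metric $\lambda^*\FS$ dominates a constant multiple of the flat metric
of $(\R/\Z)^{2g}\times(\C/\Z)^r$, pulled back by the Betti coordinates.  The
Betti map of $[n]h$ is $n\beta$, and $d\beta$ is invertible on $\Delta$.  Thus
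$\omega_n\gg n^2\ddc|s|^2$ on $\Omega_n$.  Finally, $u$ is a submersion to
$\R^r$ that vanishes at $x_0$, so $\Omega_n$ has volume $\gg n^{-r}$.  The
integral is therefore $\gg n^{2d-r}=n^{g+d}$.
\end{proof}

\subsection{Heights of torsion points}
The two degree estimates differ by a factor $n$ when $j=d-1$.  This is enough to
bound heights.

\begin{lemma}\label{lem:height}
There are a dense open $B^\circ\subseteq B$ defined over $F$ and a constant
$C_1$ such that $\hgt\lambda_n(x)\le C_1$ for all $n$ and all
$x\in B^\circ(\Qbar)\cap B_\tors$.
\end{lemma}
\begin{proof}
The divisor $Q_1+CH$ is effective and does not meet $\ol\cG$.  So
\eqref{eq:doubling} gives
\[
 \hgt\lambda([2]y)\ge2\hgt\lambda(y)-C\hgt(x)-O(1)
 \qquad(x\in B(\Qbar),\ y\in\cG_x(\Qbar)).
\]
Apply this to a point of largest height in a finite subgroup of $\cG_x(\Qbar)$.
We obtain
\begin{equation}\label{eq:torsion-height}
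 \hgt\lambda(y)\le C\hgt(x)+O(1)
 \qquad\text{for every torsion point }y\in\cG_x(\Qbar).
\end{equation}

Siu's inequality says that a difference $N_1-N_2$ of nef divisors on a
projective $d$-fold is big if $N_1^d>d\,N_1^{d-1}N_2$
\cite[Theorem~2.2.15]{Lazarsfeld}.  By Lemma~\ref{lem:degrees}, it applies to
$L_{n_0}-(C+1)H$ for some $n_0$.  A positive multiple of this class is then
effective over $F$, so
\[
 \hgt\lambda_{n_0}(x)\ge(C+1)\hgt(x)-O(1)
\]
on a dense open $B^\circ$ defined over $F$.  Comparison with
\eqref{eq:torsion-height} bounds $\hgt(x)$ on $B^\circ(\Qbar)\cap B_\tors$.  Now
apply \eqref{eq:torsion-height} to $y=[n]h(x)$.
\end{proof}

In the other direction, a dense set of points whose conjugates avoid a region
cannot have small height.  We record this consequence of Zhang's inequality.

\begin{lemma}\label{lem:zhang}
Let $Z$ be a geometrically irreducible closed subvariety of dimension $d$ of a
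projective space over $F$.  Let $f\ge0$ be a smooth function with compact
support in the smooth locus of $Z(\C)$, such that $\FS+\ddc f>0$ on that locus.
Let $\Sigma'\subseteq Z(\Qbar)$ be Zariski dense and stable under
$\Gal(\Qbar/F)$, and suppose that $f=0$ on $\Sigma'$.  Then
\[
 \sup_{y\in\Sigma'}\hgt(y)\ge
 \frac{2}{[F:\Q]\,(d+1)\deg Z}\int_{Z(\C)}f\,\FS^d.
\]
\end{lemma}
\begin{proof}
Work on the closure of $Z$ in projective space over the ring of integers of $F$.
Let $\ol N_0$ be $\mathcal O(1)$ with the Fubini--Study metrics.  Let $\ol N$ be
obtained by multiplying the norm by $e^{-f}$ at the complex place defined by
$F\subset\C$.  It is ample with semipositive metric.  Zhang's inequality
\cite[Theorem~5.2]{Zhang} says that the supremum of its height on any
Zariski-dense set is at least
\[
 \widehat c_1(\ol N)^{d+1}\big/\bigl([F:\Q]\,(d+1)\deg Z\bigr).
\]
On $\Sigma'$ this height equals $\hgt$, since $f$ vanishes at all conjugates.
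By multilinearity,
\[
 \widehat c_1(\ol N)^{d+1}=\widehat c_1(\ol N_0)^{d+1}
 +2\sum_{j=0}^d\int_{Z(\C)}f\,\FS^j\wedge(\FS+\ddc f)^{d-j}.
\]
The first term is the Faltings height of $Z$, which is nonnegative
\cite[\S3.2]{BGS}.  All the integrals are nonnegative, and we keep the one with
$j=d$.
\end{proof}

\subsection{A local change of metric}
It remains to construct, on $\lambda_n(B)$, a function $f$ of size about $n$
supported near $x_0$.  For this we need a potential for $\omega_n$.

Over a small neighbourhood of $x_0$, the sections of the symmetric bundle
$\Theta$ are classical theta functions $\vartheta(z,\tau)$, in coordinates given
by a rational symplectic basis for $c_1(\Theta)$.  The usual norm
$|\vartheta|\exp(-\pi\,{}^t\!\Imag z\,(\Imag\tau)^{-1}\Imag z)$ is a smooth
metric on $\Theta$.  Its curvature is the Betti form
\[
 \omega_\cA=\tfrac i2\,{}^t(dz-d\tau\,b)\wedge
 (\Imag\tau)^{-1}\,\ol{(dz-d\tau\,b)};
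\]
see \cite[\S2]{DGH}.  This form is semipositive and satisfies
$[n]^*\omega_\cA=n^2\omega_\cA$.  The kernel of $\omega=p^*\omega_\cA$ is
$\ker A$.

Together with the Fubini--Study metric on $L$, this metric induces a smooth
metric on $\mathcal O(T)=L-\Theta$.  Let $\gamma$ be minus the logarithm of the
norm of the canonical section of $\mathcal O(T)$.  Then
$\lambda^*\FS=\omega_\cA+\ddc\gamma$ away from $T$.  In local fibre coordinates
we have $\gamma=\sum_i\bigl|\log|\zeta_i|\bigr|+O(1)$ and
$2\pi u_i=-\log|\zeta_i|+O(1)$.  The part of $\cA(\C)$ above $\Delta$ is
compact, so $\gamma-2\pi\sum_i|u_i|$ is bounded above $\Delta$ in absolute
value.  Putting $\gamma_n=\gamma\circ[n]h$, we obtain on $\Delta$
\begin{equation}\label{eq:potential}
 \omega_n=n^2\omega+\ddc\gamma_n,\qquad
 \gamma_n=2\pi n\sum_{i=1}^r|u_i|+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conjugates}]
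We first check that $\omega+\ddc|u|^2$ is positive definite at $x_0$.  Since
$u(x_0)=0$, at that point
$\ddc|u|^2=\frac{2i}\pi\sum_j\partial u_j\wedge\bar\partial u_j\ge0$.  Let $\xi$
be a tangent vector in the kernel of both forms.  Then $A(\xi)=0$ and
$du(\xi)=du(i\xi)=0$.  On $\ker A$ we have $du=\Imag D$, and $D$ is
complex-linear, so $D(\xi)=0$.  Hence $J(\xi)=0$, and $\xi=0$.

Suppose that $x_0$ is not in the closure of $\Sigma$.  Choose $\Delta$ disjoint
from $\Sigma$ and so small that, for some $\eps>0$,
\[
 \omega+\ddc|u|^2>\eps\,\ddc|s|^2\quad\text{on }\Delta.
\]
Put $\psi_n=n|u|^2+\eps n(2-|s|^2)$.  Since $\omega\ge0$, we have
$n^2\omega+\ddc\psi_n>0$ on $\Delta$.  By \eqref{eq:potential} and $|u|\le1$,
the difference $\delta_n=\psi_n-\gamma_n$ satisfies
\[
 \delta_n\le-2\eps n+O(1)\ \text{ on }\{2\le|s|\le3\},\qquad
 \delta_n\ge\eps n-O(1)\ \text{ on }\Omega_n.
\]

Fix a smooth convex function $\kappa:\R\to\R$ that is zero on $(-\infty,-1]$ and
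is the identity on $[1,\infty)$.  Then $\kappa\ge0$ and $0\le\kappa'\le1$.  For
large $n$, the function $f_n=\kappa(\delta_n)$ vanishes for $|s|\ge2$, and we
extend it by zero to $B(\C)$.  It vanishes on $\Sigma$, and $f_n\gg n$ on
$\Omega_n$.  On $\Delta$ we have
\[
 \omega_n+\ddc f_n=(1-\kappa')\,\omega_n+\kappa'\,(n^2\omega+\ddc\psi_n)
 +\tfrac i\pi\kappa''\,\partial\delta_n\wedge\bar\partial\delta_n>0,
\]
where $\kappa'$ and $\kappa''$ are evaluated at $\delta_n$.

The immersion $\lambda_n$ identifies $B$ with a smooth open subset of a
projective variety of degree $L_n^d$.  Apply Lemma~\ref{lem:zhang} to this
variety, the function $f_n$, and the set $\lambda_n(\Sigma\cap B^\circ)$.  With
Lemmas~\ref{lem:height} and~\ref{lem:degrees} we get
\[
 C_1\gg\frac1{L_n^d}\int_{\Omega_n}f_n\,\omega_n^d
 \gg\frac{n\cdot n^{g+d}}{n^{g+d}}=n.
\]
This is false for large $n$.
\end{proof}

\section{Auxiliary tori and complex coefficients}\label{sec:complex}

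We return to a marked family over $\C$, with a base of any dimension.  An extra
torus factor brings it within the scope of Theorem~\ref{thm:conjugates}.  The
result excludes the point constructed in Proposition~\ref{prop:test}.

\begin{proposition}\label{prop:complex}
Suppose that $B_\tors$ is Zariski dense in $B$.  Let $\chi$ be a $k\times r$
integer matrix with $g+k=\ell$.  If $(a,b,\chi c)$ is a submersion at
$x_0\in B(\C)$ and $\chi u(x_0)=0$, then $u(x_0)=0$.
\end{proposition}
\begin{proof}
Suppose that $u(x_0)\ne0$.  We may take $B$ affine.

\emph{Spreading out.}
Choose a smooth finitely generated $\Qbar$-algebra $R\subset\C$ over which
$(B,\cG,h)$ has a model, with base a smooth affine $R$-scheme $\cB$ whose fibres
are geometrically irreducible.  Regard this model as a marked family over
$\Qbar$.  The original base $B$ is the fibre of $\cB_\C\to(\Spec R)_\C$ over the
point given by the inclusion $R\subset\C$.  Thus $x_0\in\cB(\C)$, and
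$\beta'=(a,b,\chi c)$ is still a submersion at $x_0$ as a map on $\cB(\C)$.  The
kernel $\Lambda$ of its differential at $x_0$ is a complex subspace of dimension
$e=\dim\cB-\ell$.  Here $\ell$ continues to denote the rank on $B$.

The locus $B_N$ is the geometric generic fibre of $\cB_N\to\Spec R$.  Let
$\mathscr Z$ be the set of irreducible components of the $\cB_N$, for all $N$,
that dominate $\Spec R$.  By Lemma~\ref{lem:codim}, each $Z\in\mathscr Z$ has
codimension at most $\ell$ in $\cB$, so $\dim Z\ge e$.  Their union is Zariski
dense in $\cB$, because $B_\tors$ is Zariski dense in $B$.

\emph{Choice of coordinates.}
Embed $\cB$ in an affine space over $\Qbar$.  After a general linear change of
coordinates, the differentials of any $e$ coordinates are independent on
$\Lambda$.  On each $Z\in\mathscr Z$, some $e$ coordinates are algebraically
independent.  There are only finitely many ways to choose $e$ coordinates.  So
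for one choice $y=(y_1,\dots,y_e)$, the $Z\in\mathscr Z$ on which $y$ is
dominant to $\mathbf A^e$ still have Zariski-dense union.

The map $(\beta',y)$ is a local diffeomorphism at $x_0$.  By moving $x_0$
slightly within its fibre of $\beta'$, we arrange that $y(x_0)\in\Qbar^e$.  This
preserves the local diffeomorphism and the conditions $\chi u(x_0)=0$ and
$u(x_0)\ne0$.  Add algebraic constants to the $y_i$ so that
$y(x_0)=(1,\dots,1)$, and remove from $\cB$ the zeros of the $y_i$.

\emph{The enlarged family.}
Consider the marked family
\[
 \bigl(\cB,\ \chi_*\cG\times\Gm^e,\ (\chi h,y)\bigr).
\]
Its relative dimension is $\ell+e=\dim\cB$.  Its Betti map
$(\beta',\frac1{2\pi i}\log y)$ has invertible differential at $x_0$.  The
imaginary part of its toric coordinates is $(\chi u,-\frac1{2\pi}\log|y|)$,
which vanishes at $x_0$.  Put
\[
 \Sigma=\{x\in\cB(\Qbar): h(x)\text{ and }y(x)\text{ are torsion}\}.
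\]
The section $(\chi h,y)$ is torsion on $\Sigma$.  The set $\Sigma$ is stable
under $\Gal(\Qbar/F)$, for a number field $F$ over which $\cB,\cG,h,y$ are
defined.

It is also Zariski dense.  Indeed, let $Z\in\mathscr Z$ be such that $y|_Z$ is
dominant.  The image of any nonempty open subset of $Z$ contains a nonempty open
subset of $\Gm^e$, and hence a torsion point.  Since $h$ is torsion on all of
$Z$, this shows that $\Sigma\cap Z$ is dense in $Z$.

By Theorem~\ref{thm:conjugates}, $x_0$ lies in the Euclidean closure of
$\Sigma$.  But $u$ is continuous and vanishes on $\Sigma$.  Hence $u(x_0)=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rank}]
Pass to the marked family of Lemma~\ref{lem:nonspecial}, for which
$K\subseteq P$.  Its base $B$ is a finite \'etale cover of $X^{\mathrm{sm}}$.
So the generic real Betti rank on $X$ is $2\ell$, and torsion is Zariski dense
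in $X$ exactly when $B_\tors$ is Zariski dense in $B$.

Suppose that torsion is dense.  By Proposition~\ref{prop:monodromy}, we have
$U\subseteq M$, and the multiples of $p(B)$ are dense in $\cA$.  Torsion is
dense in $p(B)$, so the theorem of Gao and Habegger shows that $A$ has generic
rank $g$; for $g=0$ this is vacuous.  If $\ell<d$, then
Proposition~\ref{prop:test} gives a matrix $\chi$ and a point $x_0$ that
contradict Proposition~\ref{prop:complex}.  Therefore $\ell=d$, and
\[
 \dim X=\dim B\ge\ell=d.
\]
This proves Theorem~\ref{thm:main} and one direction of
Theorem~\ref{thm:rank}.  The other direction and the last assertion of
Theorem~\ref{thm:rank} follow from Lemma~\ref{lem:converse}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre}
Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem
of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

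\bibitem{ACZ}
Y.~Andr\'e, P.~Corvaja, and U.~Zannier, \emph{The Betti map associated to a
section of an abelian scheme}, Invent. Math. \textbf{222} (2020), 161--202.

\bibitem{BS}
F.~Balla\"y and M.~Sombra, \emph{Approximation of adelic divisors and
equidistribution of small points}, arXiv:2407.14978.

\bibitem{BE}
D.~Bertrand and B.~Edixhoven, \emph{Pink's conjecture on unlikely intersections
and families of semi-abelian varieties}, J. \'Ec. polytech. Math. \textbf{7}
(2020), 711--742.

\bibitem{BMPZ}
D.~Bertrand, D.~Masser, A.~Pillay, and U.~Zannier, \emph{Relative
Manin--Mumford for semi-abelian surfaces}, Proc. Edinb. Math. Soc. \textbf{59}
(2016), 837--875.

\bibitem{BGS}
J.-B.~Bost, H.~Gillet, and C.~Soul\'e, \emph{Heights of projective varieties and
positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

\bibitem{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44}
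(1974), 5--77.

\bibitem{DO}
G.~A.~Dill and N.~Ottolini, \emph{On the Zilber--Pink conjecture for complex
semiabelian varieties}, arXiv:2612.22379.

\bibitem{DGH}
V.~Dimitrov, Z.~Gao, and P.~Habegger, \emph{Uniformity in Mordell--Lang for
curves}, Ann. of Math. \textbf{194} (2021), 237--298.

\bibitem{DN}
T.-C.~Dinh and V.-A.~Nguy\^en, \emph{Comparison of dynamical degrees for
semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011),
817--840.

\bibitem{GH}
Z.~Gao and P.~Habegger, \emph{The relative Manin--Mumford conjecture}, 2026,
arXiv:2303.05045.

\bibitem{GuHuang}
K.~Gu and C.~Huang, \emph{On special subvarieties of the universal semi-abelian
scheme and Zilber--Pink conjectures}, arXiv:2410.17755, revised version of 2026.

\bibitem{Habegger}
P.~Habegger, \emph{Intersecting subvarieties of abelian varieties with algebraic
subgroups of complementary dimension}, Invent. Math. \textbf{176} (2009),
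405--447.

\bibitem{HLY}
Z.~Han, W.~Luo, and J.~Yu, \emph{Uniform Mordell--Lang conjecture for
semiabelian varieties}, arXiv:2609.17233.

\bibitem{Hindry}
M.~Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math.
\textbf{94} (1988), 575--603.

\bibitem{KuehneFam}
L.~K\"uhne, \emph{Equidistribution in families of abelian varieties and
uniformity}, arXiv:2101.10272.

\bibitem{KuehneSmall}
L.~K\"uhne, \emph{Points of small height on semiabelian varieties}, J. Eur.
Math. Soc. \textbf{24} (2022), 2077--2131.

\bibitem{KuehneRBC}
L.~K\"uhne, \emph{The relative Bogomolov conjecture for fibered products of
elliptic curves}, J. Reine Angew. Math. \textbf{795} (2023), 243--270.

\bibitem{Laurent}
M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math.
\textbf{78} (1984), 299--327.

\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

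\bibitem{MZ}
D.~Masser and U.~Zannier, \emph{Torsion anomalous points and families of
elliptic curves}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 491--494.

\bibitem{Moriwaki}
A.~Moriwaki, \emph{Arithmetic height functions over finitely generated fields},
Invent. Math. \textbf{140} (2000), 101--142.

\bibitem{ND}
K.-H.~Nguyen-Dang, \emph{Torsion, Betti rank, and small points in semiabelian
schemes}, arXiv:2609.14927.

\bibitem{Pink}
R.~Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner
Math. Schriften \textbf{209}, 1990.

\bibitem{Raynaud}
M.~Raynaud, \emph{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de
torsion}, Arithmetic and geometry~I, Progr. Math. \textbf{35}, Birkh\"auser,
1983, 327--352.

\bibitem{SZ}
J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure.~I},
Invent. Math. \textbf{80} (1985), 489--542.

\bibitem{SZU}
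L.~Szpiro, E.~Ullmo, and S.~Zhang, \emph{\'Equir\'epartition des petits points},
Invent. Math. \textbf{127} (1997), 337--347.

\bibitem{YZ}
X.~Yuan and S.~Zhang, \emph{Adelic line bundles on quasi-projective varieties},
arXiv:2105.13587.

\bibitem{Zhang}
S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math.
Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}
\end{document}
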